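\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Functoriality of the oriented model]{A short proof of functoriality for the oriented model of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that Blanchet's oriented model of Khovanov homology is strictly functorial, over the integers, for link cobordisms in $[0,1]\times S^3$. Strict functoriality goes back to Clark--Morrison--Walker \cite{CMW}, Caprau \cite{Ca} and Blanchet \cite{Bl}, and Sano \cite{Sa} derived it from functoriality up to sign. The passage from $\R^3$ to $S^3$ is due to Morrison--Walker--Wedrich \cite{MWW}, with a short proof up to sign by Ren--Yang \cite{RY}. We combine ideas from these papers so that no Reidemeister map is written down, no movie move is computed, and functoriality up to sign is not needed first. The two sides of a movie move lie in one infinite cyclic group. The Lee class defines a homomorphism from this group to $\Z$, and both sides are sent to $1$. The proof starts from the evaluation of closed foams. Apart from general position and elementary homological algebra, it uses only the movie move theorem of Carter and Saito.
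\end{abstract}
\maketitle

\section{Trivalent TQFT with a parameter}

\subsection{The Frobenius algebra}
Let $R=\Z[h]$ and $\A=R[X]/(X^2-hX)$, with trace $\epsilon(1)=0$, $\epsilon(X)=1$ and involution $\overline X=h-X$. In the associated TQFT $V_\A$, a dot on a surface stands for multiplication by $X$. The theory of \cite{Bl} is the case $h=0$, and we will read signs at $h=1$.

We give $h$ and a dot degree $2$, and put $\deg 1=-1$, $\deg X=1$ in $\A$. These degrees are opposite to those of \cite[\S1.3]{Bl}. They are the ones for which the shifts of \cite[\S3.2]{Bl} give a differential of degree zero.

After inverting $h$, the algebra has orthogonal idempotents $e_+=X/h$ and $e_-=\overline X/h$, with $\epsilon(e_\pm)=1/\theta_\pm$, where $\theta_\pm=\pm h$. Hence a connected surface with Euler characteristic $\chi$, $b$ boundary circles and $d$ dots defines the vector
\begin{equation}\label{face}
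h^d\,\theta_+^{(b-\chi)/2}\,e_+^{\otimes b}\;+\;0^d\,\theta_-^{(b-\chi)/2}\,e_-^{\otimes b}\qquad(0^0=1).
\end{equation}

\subsection{Webs and foams}
We recall the definitions of \cite{Bl}. A \emph{web} is an oriented trivalent graph in the plane or the sphere, with thin edges (label $1$) and thick edges (label $2$). Thin loops are allowed. At a \emph{merge} two thin edges come in and a thick edge goes out, and at a \emph{split} the opposite happens. The \emph{first} thin edge at a vertex is the one on the right of the oriented thick edge.

A \emph{foam} is an abstract compact trivalent surface with oriented thin and thick faces. Its singular locus is the \emph{binding}. Along each component of the binding there are two ordered thin pages, which induce the same orientation on it, and a thick page, which induces the opposite one. Thin faces may carry dots. If a foam bounds a web, the orders of pages and of edges must agree. Erasing the thick part and forgetting orientations turns a web $G$ into a curve $|G|$ and a foam $F$ into a surface $|F|$.

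To evaluate a closed foam $\Sigma$, cut it along the binding. Apply $V_\A$ to the thin faces. Apply to the thick faces the TQFT of the algebra $\Z$ with trace $-1$, which gives a factor $(-1)^{(b-\chi)/2}$ for each face. At each binding circle, contract by $x\otimes y\mapsto\epsilon(x\overline y)$, where $x$ comes from the first page. The result is $\V(\Sigma)\in R$.

The module $\V(G)$ is given by the universal construction \cite{BHMV}. It is spanned by the foams $F$ with boundary $G$, modulo the kernel of the pairing $\langle F,F'\rangle=\V(F\cup F')$ with the foams $F'$ with boundary $-G$. A foam with $d$ dots has degree $2d-\chi(|F|)$. Adding a dot next to a thin edge $e$ defines an operator $X_e$.

\subsection{A state sum}
A \emph{colouring} of a web or a foam assigns $+$ or $-$ to each thin edge or face, with opposite colours at each vertex or binding. Each circle of $|G|$ has exactly two colourings. For a colouring $c$ of a closed foam $\Sigma$, let $\Sigma_c$ be the closed oriented surface formed by the thick faces and the faces of colour $-$. Let $n_c$ be the number of binding circles whose first page has colour $+$. The following is the rank two case of the Robert--Wagner formula \cite{RW}.

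\begin{lem}
If $\Sigma$ is a closed foam with $d$ dots, then
\begin{equation}\label{sum}
\V(\Sigma)=h^{\,d-\chi(|\Sigma|)/2}\sum_c(-1)^{\chi(\Sigma_c)/2+n_c},
\end{equation}
where $c$ runs over the colourings for which every dot lies on a face of colour $+$.
\end{lem}
\begin{proof}
Expand each thin face by (\ref{face}). A binding circle contributes $0$ if its thin pages have the same colour. Otherwise it contributes $1/\theta_\pm$, according to the colour of its first page. Let $m$ be the number of binding circles. The faces of colour $+$, those of colour $-$, and the thick faces each have $m$ boundary circles in total. So the exponent of $h$ is $d+(2m-\chi(|\Sigma|))/2-m$, and that of $-1$ is $(2m-\chi(\Sigma_c))/2+(m-n_c)$.
\end{proof}

It follows that $X_e^2=hX_e$, and that $X_e+X_{e'}=h$ if $e$ and $e'$ are the thin edges at a vertex.

\section{The module of a planar web}

\subsection{A basis}
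Call $U$ a \emph{disc foam} if it has no dots and $|U|$ is a disjoint union of discs. The next theorem is the only property of foams that we need beyond (\ref{sum}). Bases of this kind appear in \cite{BHPW}. We obtain them directly, without local relations.

\begin{thm}\label{basis}
Let $G$ be a web such that $|G|$ has $k$ circles, and choose an edge on each circle. For a set $I$ of circles, let $X_I$ be the product of the corresponding dots.\\
a) The web $G$ bounds a disc foam.\\
b) For any such foam $U$, the $2^k$ elements $X_IU$ form an $R$-basis of $\V(G)$. In particular the lowest degree of $\V(G)$ is $-k$, and its part of that degree is $\Z U$.
\end{thm}

\begin{proof}
a) Merges and splits alternate along a circle $C$ of $|G|$. On each side of $C$, conservation of flow shows that as many thick edges start at merges of $C$ as end at splits of $C$. If $C$ has vertices, two consecutive ones therefore have their thick edges on the same side, since otherwise all merges would use one side and all splits the other. Pair these two vertices, remove them from the cyclic list, and repeat.

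This gives disjoint chords in an abstract disc bounded by $C$. Each chord joins a merge and a split whose thick edges are on the same side of $C$. By the right hand rule, the first edge follows one of these two vertices along $C$ and precedes the other. So both first edges lie on the same side of the chord, and the chord can serve as a binding arc with ordered pages. Orient the regions between the chords by their boundary edges. Do this for every circle. The chords and the thick edges then form closed curves, which we fill with thick discs.

b) Let $\overline U$ be $U$ with reversed orientation, and $\Sigma=U\cup\overline U$. Then $|\Sigma|$ consists of $k$ spheres, which can be coloured independently. Reverse the colours on one sphere, with $m$ binding circles and coloured parts $S_+$, $S_-$. The number $\chi(\Sigma_c)/2$ changes by
$$(\chi(S_+)-\chi(S_-))/2=1-\chi(S_-)\equiv 1+m \pmod 2,$$
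and $n_c$ changes by $m$ modulo $2$. So the sign in (\ref{sum}) is reversed. Hence, up to one overall sign, $\langle X_IU,X_J\overline U\rangle=\prod_i\epsilon(X^{d_i})$, where $d_i$ counts the dots on the $i$th sphere. This matrix is the $k$th tensor power of $\left(\begin{smallmatrix}0&1\\1&h\end{smallmatrix}\right)$, so it is invertible over $R$.

Thus the $X_IU$ are independent, and any foam differs from an $R$-combination of them by an element orthogonal to all the $X_J\overline U$. By Lemma \ref{rank} below, such an element is orthogonal to every foam, so it is zero.
\end{proof}

\begin{lem}\label{rank}
The pairing which defines $\V(G)$ has rank at most $2^k$.
\end{lem}
\begin{proof}
Fix one of the $2^k$ colourings $\gamma$ of $G$. It suffices to show that the terms of (\ref{sum}) for $F\cup F'$ which restrict to $\gamma$ add up to a product $a(F)\,a'(F')$, with factors in $\C(\sqrt h)$. These terms are indexed by the pairs of colourings of $F$ and $F'$ extending $\gamma$. The number of dots is additive. So are the two Euler characteristics, since the surfaces are glued along circles, and we may write $(-1)^{\chi/2}=i^\chi$.

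It remains to factor $(-1)^{n_c}$. Let $M$ and $S$ be the sets of merges and of splits of $G$ whose first edge has colour $+$, each with a fixed numbering. Binding arcs run from merges to splits in $F$, and from splits to merges in $F'$. Those with first page of colour $+$ define bijections $\sigma:M\to S$ and $\sigma':S\to M$. The circles which they form are the cycles of $\sigma'\sigma$, so they contribute the sign $(-1)^{\sharp M}\sgn(\sigma)\sgn(\sigma')$. Every other circle counted by $n_c$ lies in $F$ or in $F'$.
\end{proof}

\begin{rem}\label{special}
Since the above matrix is invertible over $R$, the universal construction commutes with specializing $h$. At $h=0$ we recover the modules of \cite{Bl}.

At $h=1$ the dots are commuting idempotents. The module then has a basis $u_\gamma$ indexed by the colourings of $G$, where $u_\gamma$ is obtained from $U$ by applying $X_e$ or $1-X_e$ on each circle. The operator $X_e$ fixes $u_\gamma$ if $\gamma(e)=+$ and kills it otherwise. By (\ref{sum}), the matrix entry from $u_\gamma$ to $u_{\gamma'}$ of a foam without dots is $0$ if no colouring of the foam extends $\gamma$ and $\gamma'$, and is $\pm1$ if exactly one does.
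\end{rem}

\subsection{Webs in a disc}
Let $a$ and $b$ be webs in a disc with the same $2n$ thin endpoints. Let $\overline a$ be the reflection of $a$, with orientations reversed. Put
$$\Hom(a,b)=\V(\overline a\cup b)\{n\},$$
where $\{n\}$ raises degrees by $n$. Foams can be composed and glued side by side. These operations are well defined on $\Hom$, because closing up a composite also closes up each of its pieces. We allow formal direct sums and shifts of webs. A \emph{saddle} is a foam without dots whose thin surface is a saddle cobordism. It has degree $1$.

The next lemma is a form of Bar-Natan's delooping \cite{BN2}.

\begin{lem}\label{deloop}
Let $a$, $a'$, $b$ be webs with the same boundary, whose thin arcs join the same pairs of endpoints. Suppose that $|a|$ and $|a'|$ contain no circle and that $|b|$ contains one.\\
a) Every disc foam $a\to a'$ is an isomorphism of degree $0$.\\
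b) We have $b\cong a\{-1\}\oplus a\{1\}$. A saddle $b\to a'$ which merges the circle into an arc is invertible on the first summand. A saddle $a'\to b$ which splits the circle off an arc has an invertible component in the second summand.
\end{lem}
\begin{proof}
Let $U:a\to b$ be a disc foam and let $X$ be a dot on the circle. For any web $w$ and any disc foam $W:w\to a$, the composite $UW$ is a disc foam. By Theorem \ref{basis}, composition with $(U,XU)$ therefore takes a basis of $\Hom(w,a)^{\oplus2}$ to a basis of $\Hom(w,b)$. So $(U,XU)$ is an isomorphism, by the Yoneda lemma. The same argument proves a).

If $\sigma$ is a merging saddle, then $\sigma U$ is a disc foam, and a) applies. Let $\sigma$ be a splitting saddle, with second component $\sigma_2$, and let $U':b\to a$ be a disc foam. Then $U'\sigma$ is a disc foam, hence invertible. The endomorphism $U'U$ of $a$ has degree $-2$, so it is zero and $U'\sigma=(U'XU)\sigma_2$. Both factors have degree $0$, so they are integer multiples of disc foams. Both are therefore invertible.
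\end{proof}

\section{The Khovanov complex}

\subsection{Definition and invariance}
A crossing $x$ has an oriented resolution $x_0$, and a resolution $x_1$ in which the two strands merge into a thick edge and split again. The saddle with a thick membrane gives foams between them in both directions. To a positive and to a negative crossing we assign, respectively,
$$\bigl[\,x_0\{-1\}\to x_1\{-2\}\,\bigr]\qquad\text{and}\qquad\bigl[\,x_1\{2\}\to x_0\{1\}\,\bigr],$$
with $x_0$ in \emph{height} (cohomological degree) $0$. The complex $K(T)$ of a tangle diagram is the tensor product of these, glued in the plane, with Koszul signs. The exterior powers in \cite{Bl} express these signs without an order on the crossings. The same definition applies to \emph{web diagrams}, that is, webs with crossings between thin edges.

For a closed diagram $D$ we apply $\V$ and regard $K(D)$ as a complex of $R$-modules. For a link diagram, $Kh(D)$ is its homology at $h=0$. By Theorem \ref{basis}, its graded Euler characteristic is the state sum for the Jones polynomial.

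All chain maps below preserve height. An \emph{equivalence} is a homotopy equivalence of degree $0$. A chain map between complexes in a disc extends by the identity to any larger diagram, and we call the extension \emph{local}. A local map commutes with the dots outside its disc and with local maps in disjoint discs.

\begin{thm}\label{reid}
a) If tangles $T$ and $T'$ are the two sides of a Reidemeister move, there is an equivalence $K(T)\to K(T')$.\\
b) Consider a third move in which a strand $\alpha$ passes over, or under, a crossing $x$. The equivalence can be chosen triangular with respect to the two resolutions of $x$, with equivalences as diagonal entries.
\end{thm}

The proof occupies the next two subsections. It follows the plan of \cite{BN1,BN2}, but treats all orientations together. We use Gaussian elimination: if a component of the differential is an isomorphism between two direct summands, one may delete both summands, at the cost of changing the other components between the same two heights.

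\subsection{Reidemeister I and II}\label{RII}
One resolution of a kink is the union $b$ of an arc $a$ and a circle. The other is a web $a'$ such that $|a'|$ is an arc. The complex is $[\,b\{-1\}\to a'\{-2\}\,]$ or $[\,a'\{2\}\to b\{1\}\,]$. In both cases Lemma \ref{deloop} lets us cancel $a'$ against one summand of $b$. What remains is $a$, unshifted and in height $0$.

For the second move, consider more generally a web diagram with two crossings whose thin curve consists of the bigon tangle of a second move, possibly together with crossingless arcs. Whatever the orientations, the thin curves of its resolutions are the usual Kauffman smoothings. So its complex has the form
$$a\longrightarrow b\oplus c\longrightarrow a',$$
where $a$, $a'$, $b$ are as in Lemma \ref{deloop}, and $c$ is a web without thin circles which joins the endpoints as the thin curve of the diagram does. Cancel $a$ against the second summand of $b$, and then the first summand against $a'$. Only $c$ remains. Its height and shift depend only on the signs of the two crossings, and both vanish if these signs are opposite. For an actual second move, $c$ is isomorphic to the crossingless tangle by Lemma \ref{deloop}\,a).

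\subsection{Reidemeister III}
Turn $x$ by a planar isotopy so that its strands point upwards, and let $\alpha$ cross the resulting picture horizontally, from bottom to top. This decomposes the move into second moves, which do not involve $x$, and one third move in which $\alpha$ passes from the incoming to the outgoing side of $x$. It suffices to treat this last move. Its sides are the braids $T=(x\sqcup|\,)\,\beta$ and $T'=\beta\,(\,|\sqcup x)$, or their left-right reflections, where $\beta$ consists of the two crossings on $\alpha$.

Write $K(x)=[\,y\to y'\,]$, and let $T(y)$ be $T$ with $x$ replaced by $y$. Up to shifts, $K(T)$ and $K(T')$ are the cones of the saddles
$$\delta:K(T(y))\to K(T(y')),\qquad \delta':K(T'(y))\to K(T'(y')).$$
The diagrams $T(x_0)$ and $T'(x_0)$ are isotopic. In $T(x_1)$ and in $T'(x_1)$ the strand $\alpha$ forms a bigon with a thin arc. By \S\ref{RII} and Lemma \ref{deloop}\,a), their complexes reduce to isomorphic webs, with the same height and shift. So we have equivalences $\varphi:K(T(y))\to K(T'(y))$ and $\varphi':K(T(y'))\to K(T'(y'))$.

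The maps of degree $1$ from $y\sqcup|$ to $y'\sqcup|$ form an infinite cyclic group generated by the saddle, which is a disc foam. Gluing on $\beta$ is an invertible functor on the homotopy category, by the second move. Hence $\delta$ and $\delta'$ each generate the group of homotopy classes of degree $1$ in which they lie. Then $\varphi'\delta$ and $\delta'\varphi$ generate the same infinite cyclic group. After changing the sign of $\varphi'$ if necessary, they are homotopic. A homotopy between them completes $\varphi$ and $\varphi'$ to a triangular map of cones, which is an equivalence. This proves Theorem \ref{reid}.

\subsection{Tangles which close up to an unlink}
For a tangle diagram $T$, let $\overline T$ be its reflection, with orientations reversed. The following observation is due to Clark, Morrison and Walker \cite{CMW}. It extends the rigidity arguments of \cite{Kh,BN1}.

\begin{pro}\label{cyclic}
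Let $T$ and $T'$ be tangle diagrams with the same $2n$ endpoints, such that $\overline T\cup T'$ represents the unlink with $k$ components. Then the homotopy classes of chain maps $K(T)\to K(T')$ of degree $n-k$ form an infinite cyclic group.
\end{pro}
\begin{proof}
Reflection changes the sign of a crossing, and the complexes of the two crossings are dual to each other. So $\Hom(K(T),K(T'))$ and $K(\overline T\cup T')\{n\}$ come from the same commutative cube of modules, by two choices of signs on the edges with product $-1$ around every square. These choices differ by a cocycle on the cube, hence by a coboundary, and the complexes are isomorphic. By Theorem \ref{reid} their homology is $\A^{\otimes k}\{n\}$, in height $0$. Its part of degree $n-k$ is $\Z$.
\end{proof}

\section{The Lee class}

Write $K_1(D)$ for the complex at $h=1$, a version of Lee's deformation \cite{Lee}. Its canonical class was used by Rasmussen \cite{Ra} to study cobordisms, by Blanchet \cite{Bl} to determine signs, and by Sano \cite{Sa} to normalize explicit Reidemeister maps. We will see that any local equivalence preserves this class up to sign, because it commutes with dots. The first lemma uses the decomposition by idempotents of \cite{BM}.

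\begin{lem}\label{slide}
Let $D$ be a closed web diagram. If two edges continue each other through a crossing, their dots induce the same map on the homology of $K_1(D)$.
\end{lem}
\begin{proof}
The dots on the four edges at the crossing split $K_1(D)$ into subcomplexes, indexed by the colours of these edges. List the incoming and then the outgoing colours, from left to right. The resolution $x_0$ allows only $(a,b;a,b)$, and $x_1$ allows only $(a,-a;b,-b)$. In both cases, the colour changes along a strand through the crossing only for the pattern $(a,-a;a,-a)$. For this pattern the saddle matches the colourings of the two resolutions bijectively, so it is an isomorphism by Remark \ref{special}. The corresponding subcomplex is therefore acyclic. On the other subcomplexes the two dots agree.
\end{proof}

For a link diagram $D$, let $p$ be the product of the dots on all its edges. This is an idempotent chain map on $K_1(D)$. It kills every resolution with a vertex, since $X(1-X)=0$. So its image is generated by the single element
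$$z_D=X\otimes\dots\otimes X$$
of the oriented resolution. Thus $\Z z_D$ is a direct summand of both the complex and its homology. Define the \emph{weight} $\lambda(f)\in\Z$ of a chain map $f:K(D)\to K(D')$ by
$$pf(z_D)=\lambda(f)\,z_{D'}\qquad\text{at }h=1.$$
The weight is additive in $f$ and depends only on its homotopy class.

At $h=1$ we have $e_+=X$ and $\theta_+=1$. By (\ref{face}), an ordinary dotted cobordism $F$ between oriented curves therefore acts with one colour on each component, and a component of colour $+$ contributes the factor $1$. Writing $z$ for $X\otimes\dots\otimes X$, we obtain
\begin{equation}\label{ordinary}
\begin{array}{ll}
pFz=z&\text{if $F$ has no closed component,}\\
Fz=z&\text{if every component of $F$ meets the source,}\\
pF=pFp&\text{if every component of $F$ meets the target.}
\end{array}
\end{equation}

\begin{pro}\label{normal}
a) The weight of a local map does not depend on the diagram outside its disc.\\
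b) A local equivalence $\varphi$ between the two sides of a Reidemeister move commutes with $p$ on the homology of $K_1$, and $\lambda(\varphi)=\pm1$.
\end{pro}
\begin{proof}
a) The weight involves only the component of the map between the oriented resolutions. By Theorem \ref{basis}, this component is an $R$-combination of unions of ordinary dotted discs. By (\ref{ordinary}), the weight is the sum of the coefficients at $h=1$.

b) Choose a point outside the disc on each component of the link. The product of the dots at these points commutes with $\varphi$, and by Lemma \ref{slide} it acts as $p$ on homology. So $\varphi$ restricts to an isomorphism $\Z[z_D]\to\Z[z_{D'}]$.
\end{proof}

A \emph{movie} is a sequence of planar isotopies, Reidemeister moves, births, deaths and oriented saddles of diagrams. To planar isotopies and to the three handle attachments we assign the maps of the evident foams. To a Reidemeister move we assign \emph{the local equivalence of weight $1$}. It exists by Theorem \ref{reid} and Proposition \ref{normal}, and it is unique up to homotopy by Proposition \ref{cyclic}. Composition gives a homotopy class $K(M)$ for each movie $M$. If the tangles of $M$ have $2n$ endpoints and its surface has Euler characteristic $\chi$, then $K(M)$ has degree $n-\chi$.

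\begin{rem}
These are the maps required in \cite{Bl}. Proposition \ref{cyclic} also holds at $h=0$, so a local equivalence is unique up to sign there too. In \cite{Bl} the signs must be such that a distinguished element of the deformed theory is respected. That theory is our case $h=2$, with generator $X-1$, and the element is a positive multiple of $z_D$. So the requirement selects the sign that we have chosen.
\end{rem}

\begin{pro}\label{weight}
If a movie $M$ has no births, or has no deaths, then $\lambda(K(M))=1$.
\end{pro}
\begin{proof}
We work on the homology of $K_1$ and apply (\ref{ordinary}) and Proposition \ref{normal}. Every step other than a birth sends $[z]$ to $[z]$, which settles the first case. Every step $f$ other than a death satisfies $pf=pfp$ and $pf[z]=[z]$. So in the second case $pf_r\cdots f_1[z]=(pf_r)\cdots(pf_1)[z]=[z]$.
\end{proof}

\section{Functoriality}

Functoriality up to sign is due to Jacobsson \cite{Ja}, Khovanov \cite{Kh} and Bar-Natan \cite{BN1}. The strict versions in \cite{CMW,Ca,ETW} evaluate explicit Reidemeister maps on the movie moves, or on selected resolutions of them. In \cite{Bl,Sa} equality is first obtained up to sign, and the sign is then read from the effect of the chosen maps on the Lee class. Here Propositions \ref{cyclic} and \ref{weight} replace both stages. Movie moves account only for isotopies in $\R^3$. For $S^3$ one more relation is needed, the sweep-around move of \cite{MWW}, which is not discussed in \cite{Bl}. We prove it as well.

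Write $S^3=\R^3\cup\{\infty\}$ and fix the projection $\R^3\to\R^2$. A \emph{diagram of} an oriented link $L\subset S^3$ is the projection of $gL$, for a rotation $g\in SO(4)$ such that $gL$ misses $\infty$ and projects generically. This includes all choices of a direction of projection. A path from $g$ to $g'$ gives an isotopy from $gL$ to $g'L$ and so, after a small perturbation, a sequence of Reidemeister moves.

\begin{thm}\label{main}
a) For two diagrams $D$ and $D'$ of a link $L\subset S^3$, all these sequences of Reidemeister moves induce the same isomorphism $Kh(D)\to Kh(D')$. These isomorphisms identify the groups $Kh(D)$ with a single bigraded group $Kh(L)$.\\
b) Let $C\subset[0,1]\times S^3$ be a smooth oriented cobordism from $L$ to $L'$. The map $Kh(L)\to Kh(L')$ given by a movie of $C$ depends only on the isotopy class of $C$ relative to its boundary. With these maps, $Kh$ is a functor on the category of links in $S^3$ and embedded cobordisms.
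\end{thm}

\begin{rem}
As in \cite{Bl}, the link in a) is fixed. An arbitrary loop of links can act nontrivially \cite{Ja}. We prove both statements for the complexes over $\Z[h]$, up to homotopy. The theorem follows by setting $h=0$.
\end{rem}

We use the theorem of Carter and Saito \cite{CS} in the form described, with pictures, in \cite[\S8]{BN1}. Two movies of cobordisms which are isotopic in $[0,1]\times\R^3$, relative to the boundary, are related by level-preserving isotopies, by exchanges in the order of two events in disjoint discs, and by fifteen \emph{movie moves}. The moves are taken with all orientations, all admissible crossings and both directions of time. The two sides of a move are movies in a disc, from a tangle $T$ to a tangle $T'$. We need two facts about them.
\begin{itemize}
\item[(i)] For some $k$, the surface of each side consists of $k$ discs, and $\overline T\cup T'$ represents the unlink with $k$ components.
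\item[(ii)] No side contains both a birth and a death.
\end{itemize}
Both can be read off the list. Ten moves consist of Reidemeister moves applied to $k$ unknotted arcs stacked one above another. Up to reversal of time, the other five involve a birth cancelled by a saddle ($k=1$), a birth or a saddle together with a first move ($k=1$), and a birth or a saddle together with a second move ($k=2$).

\begin{proof}[Proof of Theorem \ref{main}]
Our maps are invariant under level-preserving isotopies, since their definition involves no choices, and maps in disjoint discs commute. So by Lemma \ref{moves} below, $K(M)$ depends only on the isotopy class of the cobordism in $[0,1]\times\R^3$. In particular, reversing an isotopy inverts its map.

We pass to $S^3$ by the general position argument of \cite{MWW}. A generic cobordism misses the line $[0,1]\times\{\infty\}$. A generic isotopy of cobordisms meets this line finitely many times, transversally, and at regular levels of the time function. Each such passage changes the cobordism, up to isotopy in $[0,1]\times\R^3$, by inserting a loop of links in which a short arc goes once around $\infty$. This loop is a meridian of the codimension two set of links through $\infty$.

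Move the link at its centre, keeping it through $\infty$, until it coincides with a coordinate axis of $\R^2$ outside a ball and has a generic diagram $E$ inside the ball. This replaces the meridian by a conjugate loop, in which the arc closing $E$ makes a full turn around the axis. By Lemma \ref{sweep} below, that loop induces the identity. Hence $K(M)$ depends only on the isotopy class of the cobordism in $[0,1]\times S^3$.

It follows that homotopic paths in $SO(4)$ give the same map in a). The group $\pi_1(SO(4))$ is generated by a full turn about the axis of projection. This turn is a planar isotopy which returns every point of the diagram to its place, so it induces the identity. This proves a), since concatenation of paths corresponds to composition.

For b), choose $g$ which gives diagrams of both $L$ and $L'$, and use a movie of $gC$. Let $g_t$ be a path to another choice $g'$. Then $gC$ followed by the trace of $g_tL'$ is isotopic to the trace of $g_tL$ followed by $g'C$. So the map $Kh(L)\to Kh(L')$ does not depend on $g$. Product cobordisms give identities, and stacking movies composes their maps.
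\end{proof}

\begin{lem}\label{moves}
The two sides of a movie move induce homotopic maps.
\end{lem}
\begin{proof}
By (i), both maps have degree $n-k$, so they lie in the infinite cyclic group of Proposition \ref{cyclic}. The weight is a homomorphism from this group to $\Z$. By (ii) and Proposition \ref{weight}, it takes the value $1$ on both maps. It is therefore injective, and the two classes are equal.
\end{proof}

Let $E$ be a tangle diagram with two endpoints, and let $D_r$ and $D_l$ be its closures by an arc $\alpha$ on the right and on the left. The two half turns of $\alpha$ around the axis give, after a small perturbation, movies $M^+$ and $M^-$ from $D_r$ to $D_l$. In both of them $E$ stays fixed. The arc passes over $E$ in $M^+$ and under $E$ in $M^-$. The full turn is $M^+$ followed by the reverse of $M^-$. The reduction to resolutions in the next proof is that of \cite{MWW,RY}.

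\begin{lem}\label{sweep}
The maps $K(M^+)$ and $K(M^-)$ are equal.
\end{lem}
\begin{proof}
The only moves which involve a crossing of $E$ are third moves in which $\alpha$ passes that crossing. Represent them by the triangular maps of Theorem \ref{reid}\,b), with the sign that gives weight $1$. The composites $\varphi^\pm:K(D_r)\to K(D_l)$ are then triangular with respect to the cube of resolutions $s$ of $E$. They preserve height, and $D_r$ and $D_l$ have no crossings other than those of $E$. So they are diagonal. Each diagonal entry
$$\varphi^\pm_s:\V((D_r)_s)\to\V((D_l)_s)$$
is a composite of planar isotopies and local equivalences of web diagrams. It is therefore an isomorphism of degree $0$.

Mark a point on each edge of $E$, outside the discs in which the moves take place. The dot at a marked point commutes with the local equivalences. When $\alpha$ passes the point, the dot slides through a crossing, which by Lemma \ref{slide} does not change its action on homology at $h=1$. So $\varphi^\pm_s$ commutes with these dots at $h=1$. It then commutes with them over $R$, because a homogeneous map of free graded $R$-modules is determined by its value at $h=1$.

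The automorphism $\psi_s=(\varphi_s^-)^{-1}\varphi_s^+$ has degree $0$, so it sends a disc foam $U$ to $\pm U$. Every thin circle carries a marked point, so $\psi_s=\pm1$ by Theorem \ref{basis}. The $\psi_s$ commute with the saddles on the edges of the cube. These saddles are nonzero: each merges two circles or splits one, and composing it with a disc foam on the side with more circles gives a disc foam. Hence the sign does not depend on $s$, and $\varphi^+=\pm\varphi^-$. Both maps have weight $1$ by Proposition \ref{weight}, so they are equal.
\end{proof}

\end{document}
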